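\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Symplectic GKM actions need not be Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. Let $T$ be a torus of dimension $r$, with Lie algebra $\ft$, acting effectively on $M$ and preserving $\omega$. Define the flux of the action by
$$\Phi:\ft\rightarrow H^1(M;\IR),\qquad \Phi(\lambda)=[i_{\lambda}\omega].$$
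The action is Hamiltonian when $\Phi=0$, and then it has fixed points. Frankel \cite{F} proved the converse for holomorphic isometric actions on K\"ahler manifolds. McDuff \cite{Mc} proved the converse for circle actions in dimension four. She also constructed a non-Hamiltonian circle action in dimension six whose fixed set consists of tori.

This left the problem of deciding what kind of fixed point forces an action to be Hamiltonian. (See \cite{MS}.) Tolman and Weitsman \cite{TW} showed that a semifree circle action with finite nonempty fixed set is Hamiltonian. Tolman later showed, using $K3$ surfaces, that the first hypothesis cannot be dropped.

\begin{theorem}[Tolman \cite{T}]
There is a non-Hamiltonian symplectic circle action with exactly $32$ fixed points on a closed connected symplectic manifold of dimension six.
\end{theorem}

Jang and Tolman \cite{JT} lowered the number of fixed points to ten. For a recent discussion of the known examples, see \cite{HK}. Large tori behave differently. Giacobbe \cite{Gi} showed that a fixed point forces $\Phi=0$ when $r=n$, and Kim proved the following.

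\begin{theorem}[Kim \cite{K}]\label{kim}
An effective symplectic action of a torus of dimension $n-1$ on a closed connected symplectic manifold of dimension $2n$ is Hamiltonian if it has a fixed point.
\end{theorem}

In this note we treat the tori between these two extremes. Call an action {\em GKM}, after \cite{GKM}, if its fixed set is finite and nonempty, the weights at each fixed point are pairwise linearly independent, and the orbits of dimension at most one form a finite union of two-spheres. These are the conditions under which an action has a labelled graph, as in \cite{GZ}. We do not include equivariant formality in the definition, since that condition alone implies $\Phi=0$. We ask: is every symplectic GKM action Hamiltonian? More generally, which isotropy representations at a fixed point force a torus action to be Hamiltonian?

To our knowledge both questions have been open. One obtains non-Hamiltonian torus actions with isolated fixed points by multiplying the examples of \cite{T} and \cite{JT} with each other and with Hamiltonian manifolds. Such products have three proportional weights at every fixed point, and their flux has rank at most $n/3$. In a GKM action, by contrast, each weight belongs to an invariant sphere, on which the action is necessarily Hamiltonian.

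We show that the answer to the first question is no. In Theorem \ref{main} we construct, for every $r$ and $n$ with $1\leq r\leq n-2$, an action with $12\,n!$ fixed points for which any $r$ of the weights at a fixed point are linearly independent and $\Phi$ is injective. For $r\geq 2$ these actions are GKM. The range of $r$ is the largest that Theorem \ref{kim} permits. In Theorem \ref{ranks} we determine all possible ranks of the flux of a GKM action. In Theorem \ref{criterion} we answer the second question completely. If $\Lambda$ is the largest linear subspace in the convex cone generated by the weights, then the representation forces $\Phi=0$ exactly when $\Lambda=0$ or $\Lambda$ contains only $\dim\Lambda+1$ of the weights.

The construction is elementary. Consider a family of abelian varieties of dimension $n-1$ over a disc, degenerating maximally at the origin. The vanishing cycles span a real torus of dimension $n-1$, which acts on the total space by translations. This action has isolated fixed points in the singular fiber and nonzero flux on every smooth fiber. To complete the family over a closed surface without losing the action, we need a power of the monodromy to be a product of commutators of maps which commute with the torus. For the full torus this is impossible. For every proper subtorus, the twelfth power is such a product.

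Two of our ingredients are borrowed. The degeneration is Mumford's \cite{Mu}. We use it in its symplectic form, as a quotient of a toric manifold with a periodic moment polyhedron; this form is familiar from mirror symmetry (see \cite{KL}, \cite{Ca}). Closing up a fibration over a base of large genus by means of a commutator relation is a standard device for Lefschetz fibrations (see \cite{KO}).

We first recall the case of elliptic curves, where the obstruction is easy to see. We then build the local model, close it up, and derive the consequences for GKM actions and for isotropy representations. The lattice computations are collected in an appendix.

\section{Nodal fibers}

The material in this section is classical and serves only as motivation. Consider a neighborhood of a nodal fiber in an elliptic surface. A circle acts on it by translating each fiber along the vanishing cycle. The node is the only fixed point, and its weights are $1$ and $-1$. Choose coordinates $(x,\psi)\in\IR^2/\IZ^2$ on a smooth fiber so that the circle translates $\psi$. Then the monodromy is
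$$A(x,\psi)=(x,\psi+x).$$

Suppose that we wish to join $m$ such neighborhoods by a flat torus bundle over a surface with $m$ boundary circles. If the bundle has structure group $G\subset SL_2(\IZ)$, then we need $A^m\in[G,G]$. The abelianization of $SL_2(\IZ)$ is cyclic of order $12$, so that
\begin{equation}\label{twelve}
g^{12}\in[SL_2(\IZ),SL_2(\IZ)]\quad\mbox{for every } g\in SL_2(\IZ).
\end{equation}
Hence the neighborhoods can be joined when $m=12$. To retain the circle action, however, $G$ must fix the vanishing cycle. The stabilizer of that cycle is the infinite cyclic group generated by $A$, and no $m>0$ works. This agrees with McDuff's theorem in dimension four. In higher dimensions we can leave one vanishing cycle out of the acting torus, and then (\ref{twelve}) becomes available again.

\section{Permutohedral fibers}\label{model}

Fix $n\geq2$. Let $E\subset\IR^n$ be the hyperplane on which the coordinates sum to zero, with its Euclidean inner product. Let $N\subset E$ be the orthogonal projection of $\IZ^n$. Its dual lattice $N^*=E\cap\IZ^n$ is a sublattice of $N$ of index $n$. Set
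$$K=E/N.$$
This is a torus of dimension $n-1$ with character lattice $N^*$.

For $(x,y)\in E\times\IR$ and $v\in N$, define
$$s=y-\tfrac12|x|^2,\qquad f_v=y-\langle v,x\rangle+\tfrac12|v|^2=s+\tfrac12|x-v|^2,$$
and let
$$P=\{(x,y): f_v(x,y)\geq0\mbox{ for all }v\in N\}.$$
This is a locally finite convex polyhedron. The function $s$ is bounded below on $P$, and the region $s>0$ lies in the interior of $P$. At a boundary point $(x,y)$, the function $f_v$ vanishes exactly when $v$ is a point of $N$ nearest to $x$. Thus the proper faces of $P$ project bijectively onto the faces of the Voronoi tiling of $N$. In particular they are compact.

The linear part of $f_v$ is
$$\nu_v=(-v,1)\in N\oplus\IZ.$$
By Proposition \ref{lattice}, the $\nu_v$ for which $f_v$ vanishes at a given point form part of a basis of $N\oplus\IZ$. Hence $P$ determines a symplectic toric manifold $X$ of dimension $2n$. (See \cite{L}, \cite{KaL}.) We recall its description. Let $(\theta,\phi)$ be coordinates on $K\times\IR/\IZ$. Then $X$ is obtained from $P\times K\times\IR/\IZ$ by dividing the torus over each point of $P$ by the subtorus spanned by the $\nu_v$ with $f_v=0$. Over the interior of $P$ the symplectic form is
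$$\omega=\langle dx\wedge d\theta\rangle+dy\wedge d\phi.$$
Near a boundary point, complete the relevant $\nu_v$ to a basis $\nu_0,\dots,\nu_{n-1}$ of $N\oplus\IZ$, and let $\vartheta_0,\dots,\vartheta_{n-1}$ be the dual angular coordinates. Let $f_0,\dots,f_{n-1}$ be affine functions with linear parts $\nu_0,\dots,\nu_{n-1}$ which include the vanishing $f_v$. Then $\omega=\sum_j df_j\wedge d\vartheta_j$. We obtain a Darboux chart on replacing the pair $(f_j,\vartheta_j)$ by $z_j=\sqrt{f_j/\pi}\,e^{2\pi i\vartheta_j}$ for each of the vanishing $f_v$.

Let $\tau\in N^*$ act by
\begin{equation}\label{deck}
(x,y,\theta,\phi)\mapsto\big(x+\tau,\ y+\langle\tau,x\rangle+\tfrac12|\tau|^2,\ \theta-\phi\tau,\ \phi\big).
\end{equation}
This is well defined because $\tau\in N$. It preserves $s$ and $\omega$, carries the facet $f_v=0$ to the facet $f_{v+\tau}=0$, and carries $\nu_v$ to $\nu_{v+\tau}$. It therefore permutes the charts and defines a symplectomorphism of $X$. The resulting action of $N^*$ is free and properly discontinuous, because it is so on the coordinate $x$. It commutes with the action of $K$ by translation in $\theta$. Hence
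$$W=X/N^*$$
is a connected symplectic manifold with a symplectic action of $K$. The function $s$ descends to $W$, and each set $\{s\leq c\}$ is compact.

\subsection{The end}

On the region $s>0$ the action of $K$ is free. We pass to the universal cover of this region, where $x,\theta\in E$ and $\phi\in\IR$, and set
$$\psi=\theta+\phi x.$$
Since $dy=ds+\langle x,dx\rangle$ and $\langle dx\wedge dx\rangle=0$, we have
\begin{equation}\label{flat}
\omega=\langle dx\wedge d\psi\rangle+ds\wedge d\phi.
\end{equation}
In the coordinates $(x,\psi,s,\phi)$, the transformation (\ref{deck}) adds $\tau$ to $x$ and changes nothing else. The lattice $N$ translates $\psi$. The remaining deck transformation adds $1$ to $\phi$ and $x$ to $\psi$. Set
$$Y=E/N^*\times E/N,\qquad \omega_Y=\langle dx\wedge d\psi\rangle,\qquad A(x,\psi)=(x,\psi+x).$$
We have shown the following.

\begin{proposition}\label{end}
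The region $s>0$ of $W$ is the quotient of
$$\big(Y\times(0,\infty)\times\IR,\ \omega_Y+ds\wedge d\phi\big)$$
by the map $(\eta,s,\phi)\mapsto(A\eta,s,\phi+1)$. The torus $K$ acts on it by translating the coordinate $\psi$ of $Y$.
\end{proposition}

Thus the end of $W$ is exactly a flat symplectic bundle. This is the only property of $W$ used in the next section. We call a connected symplectic $K$-manifold a {\em model} if it is the disjoint union of a compact set and an open set which is identified, equivariantly and symplectically, with the region $s>c$ of $W$, for some $0<c<1$. We require that the complement of the region $s>c'$ be compact for every $c'>c$.

\section{Commutators}

Let $T\subset K$ be a proper subtorus. Let $G$ be the group of automorphisms of the lattice $N^*\oplus N$ which preserve $\omega_Y$ and fix each vector of $0\oplus\ft$. Then $G$ acts symplectically on $Y$ and commutes with $T$.

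Regard a symmetric tensor $u\in N\otimes N$ as a map $N^*\rightarrow N$, and set
$$A_u(x,\psi)=(x,\psi+ux).$$
The map $u\mapsto A_u$ is a homomorphism into $G$. The monodromy $A$ is $A_u$ for $u$ the inclusion $N^*\subset N$. Write $u\sim0$ when $A_u\in[G,G]$.

Because $T\neq K$, there is a basis $b_1,\dots,b_{n-2},b$ of $N$ such that $\ft$ lies in the real span of the $b_i$. Let $N'$ denote their integral span. Let $b^*\in N^*$ be the element of the dual basis corresponding to $b$. The group $SL_2(\IZ)$ acts on the plane spanned by $(b^*,0)$ and $(0,b)$, and trivially on its symplectic complement. This embeds $SL_2(\IZ)$ in $G$, and the image contains $A_{b\otimes b}$. By (\ref{twelve}),
\begin{equation}\label{rel1}
12\,b\otimes b\sim0.
\end{equation}

For $v\in N'$, let $\gamma$ be the automorphism of $N$ which fixes $N'$ and sends $b$ to $b+v$. Together with its inverse transpose on $N^*$, it defines an element of $G$. This element conjugates $A_{b\otimes b}$ to $A_{(b+v)\otimes(b+v)}$. Hence
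$$R(v):=b\otimes v+v\otimes b+v\otimes v\sim0.$$
For $v,w\in N'$ we compute
\begin{align*}
R(v)+R(-v)&=2\,v\otimes v,\\
R(v)-R(-v)&=2\,(b\otimes v+v\otimes b),\\
R(v+w)-R(v)-R(w)&=v\otimes w+w\otimes v.
\end{align*}
The integral symmetric tensors are generated by $b\otimes b$ and the tensors $v\otimes v$, $b\otimes v+v\otimes b$ and $v\otimes w+w\otimes v$. Combining the last three identities with (\ref{rel1}), we find that $12u\sim0$ for every $u$. In particular,
\begin{equation}\label{comm}
A^{12}\in[G,G].
\end{equation}

\subsection{Closing up}

By (\ref{comm}), there is an $h$ such that $A^{12}$ and $A^{-12}$ are both products of $h$ commutators in $G$. Let $\Sigma$ be the interior of a compact connected oriented surface of genus $h$ with twelve boundary circles. Choose collars $(1,2)\times\IR/\IZ$ with disjoint closures, with positively oriented coordinates $(s,\phi)$ and with the boundary at $s=1$. Choose an area form $\omega_\Sigma$ which equals $ds\wedge d\phi$ on the collars.

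The fundamental group of $\Sigma$ has generators $\alpha_i,\beta_i,\delta_j$ and the single relation
$$[\alpha_1,\beta_1]\cdots[\alpha_h,\beta_h]\,\delta_1\cdots\delta_{12}=1,$$
where the $\delta_j$ are the boundary loops. So there is a homomorphism $\pi_1(\Sigma)\rightarrow G$ sending every $\delta_j$ to $A$, and another sending every $\delta_j$ to $A^{-1}$. For one of these, the flat bundle
$$B=(\widetilde\Sigma\times Y)/\pi_1(\Sigma)$$
restricts over each collar to the bundle of Proposition \ref{end}. The form $\omega_Y+\omega_\Sigma$ descends to a symplectic form on $B$. Since $G$ commutes with $T$, the translations by $T$ descend to a free symplectic action on $B$.

Now let $W'$ be any model. Take twelve copies of $W'\setminus\{s\geq2\}$, and identify the region $1<s<2$ in the $j$th copy with the part of $B$ over the $j$th collar. By Proposition \ref{end} these identifications preserve the symplectic forms and the actions of $T$. The result is a closed connected symplectic $T$-manifold $M$. The action is effective, since it is free on $B$.

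For $\lambda\in\ft$, the restriction of $i_\lambda\omega$ to a fiber $Y$ of $B$ is $-\langle\lambda,dx\rangle$. Its period on the loop determined by $\tau\in N^*$ is $-\langle\lambda,\tau\rangle$. So this form is exact only if $\lambda=0$. We record the outcome.

\begin{proposition}\label{closing}
Let $W'$ be a model and $T\subset K$ a proper subtorus. There is a closed connected symplectic manifold $M$ with an effective symplectic action of $T$ such that:
\begin{enumerate}
\item $M$ contains twelve disjoint invariant open copies of $W'\setminus\{s\geq2\}$;
\item $T$ acts freely outside these copies;
\item the flux $\Phi:\ft\rightarrow H^1(M;\IR)$ is injective.
\end{enumerate}
\end{proposition}

\section{General position}

We now take $W'=W$ and choose $T$. The fixed points of $K$ in $W$ correspond to the vertices of $P$ modulo $N^*$. By Proposition \ref{lattice} there are $n!$ of them. At each one the weights are the linear functions
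\begin{equation}\label{weights}
\theta_{\sigma(2)}-\theta_{\sigma(1)},\ \ \dots,\ \ \theta_{\sigma(n)}-\theta_{\sigma(n-1)},\ \ \theta_{\sigma(1)}-\theta_{\sigma(n)}
\end{equation}
on $E$, for some permutation $\sigma$. Any $n-1$ of these functions are linearly independent.

Let $1\leq r\leq n-2$. For each $\sigma$ and each choice of $r$ of the functions (\ref{weights}), the $r$-planes in $E$ on which they become dependent form a proper algebraic subset of the Grassmannian. Rational planes are dense, so we may choose a rational $r$-plane $\ft$ outside these finitely many subsets. Let $T\subset K$ be the corresponding torus, and let $M$ be given by Proposition \ref{closing}.

Consider a point of $X$ over the relative interior of a proper face of $P$ of dimension $d$. Choose a vertex of that face. In the chart at this vertex, the points over the face are those at which $d$ specified coordinates are nonzero and the others vanish. Hence the isotropy algebra in $\ft$ is the common kernel of $d$ of the weights (\ref{weights}), and the $T$-orbit has dimension $\min(d,r)$. Over the interior of $P$ the action is free. So the fixed points of $T$ in $W$ are those of $K$.

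When $r\geq2$, the same computation shows that the orbits of dimension at most one are those over the vertices and edges of $P$. An edge is a compact segment, and its preimage in $X$ is a two-sphere. The group $N^*$ permutes the edges freely, with finitely many orbits. The two poles of a sphere have distinct images in $W$, since otherwise two opposite weights would occur at one fixed point. Thus these orbits form a finite union of embedded spheres, and we obtain our main result.

\begin{theorem}\label{main}
Let $1\leq r\leq n-2$. There is a closed connected symplectic manifold of dimension $2n$, with an effective symplectic action of a torus $T$ of dimension $r$, such that:
\begin{enumerate}
\item $T$ has exactly $12\,n!$ fixed points;
\item at each fixed point, any $r$ of the weights are linearly independent;
\item no nonzero element of $\ft$ generates a Hamiltonian flow.
\end{enumerate}
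If $r\geq2$, the action is GKM. In particular, there are non-Hamiltonian symplectic GKM actions in every even dimension at least eight.
\end{theorem}

\begin{remark}
The class $[\omega]$ extends to equivariant cohomology only when $\Phi=0$. Hence these actions are not equivariantly formal. We have made no attempt to minimize the number of fixed points or the genus of the base.
\end{remark}

\subsection{The rank of the flux}

We next determine which ranks $k>0$ occur for the flux of a GKM action. Theorem \ref{kim} excludes $r=n-1$. Applied to subtori, it also excludes $r=n\geq2$, and for $n=1$ the manifold is a sphere. So $k\leq r\leq n-2$.

Suppose that $k=1$. Choose $\lambda\in\ker\Phi$ such that a weight at a fixed point vanishes on $\lambda$ only if it vanishes on $\ker\Phi$. Let $H$ be a Hamiltonian for $\lambda$, with the sign chosen so that $H$ increases along the directions of positive weight. Let $p$ minimize $H$ among the fixed points of $T$. Each weight $w$ at $p$ belongs to an invariant sphere with a second fixed point $q$, and $H(q)-H(p)$ is a positive multiple of $w(\lambda)$. Hence $w(\lambda)\geq0$. The weights with $w(\lambda)=0$ lie on the line annihilating $\ker\Phi$, so there is at most one of them. It follows that the convex cone generated by the weights at $p$ contains no line. The first part of Theorem \ref{criterion} below, whose proof does not use this section, then gives $\Phi=0$. This is a contradiction.

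Conversely, let $2\leq k\leq r\leq n-2$. Let $M_0$ be a manifold of dimension $2k+4$ with the action of a $k$-torus $T_0$ given by Theorem \ref{main}. The product of $M_0$ with the toric manifold $\IC\IP^{n-k-2}$ carries a GKM action of a torus of dimension $n-2$. Choose a rational $r$-plane in its Lie algebra which projects onto the Lie algebra of $T_0$, is in general position with respect to the finitely many isotropy algebras, and keeps each pair of weights at a fixed point independent. These are nonempty Zariski open conditions. The corresponding subtorus has the same fixed set and the same union of orbits of dimension at most one. Its flux has rank $k$. This gives the following.

\begin{theorem}\label{ranks}
Let $k>0$. There is an effective symplectic GKM action of an $r$-torus on a closed connected symplectic $2n$-manifold, with flux of rank $k$, if and only if
$$2\leq k\leq r\leq n-2.$$
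\end{theorem}

\section{Isotropy representations}

Let $V$ be a faithful unitary representation of a torus $T$. We count weights with multiplicity and now allow zero weights. Let $C\subset\ft^*$ be the convex cone generated by the weights, and set
$$\Lambda=C\cap(-C).$$
Write $V=V_0\oplus V_1$, where $V_0$ is the sum of the weight spaces whose weights lie in $\Lambda$.

The subspace $\Lambda$ is the smallest face of the rational polyhedral cone $C$. This has two consequences. First, there is an integral $\lambda_0\in\ft$ on which the weights of $V_0$ vanish and the weights of $V_1$ are positive. Second, the weights $w_1,\dots,w_m$ of $V_0$ generate $\Lambda$ as a cone. In particular $-\sum_iw_i$ is a nonnegative rational combination of them. So, if $m>0$, there is a relation
\begin{equation}\label{positive}
a_1w_1+\cdots+a_mw_m=0,
\end{equation}
where the $a_i$ are positive integers with greatest common divisor $1$. In that case $m\geq\dim\Lambda+1$.

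\subsection{Obstructions}

Suppose that $V$ is the isotropy representation at a fixed point $p$ of a symplectic action on a closed connected manifold $M$. Let $F$ be the component through $p$ of the zero set of the vector field generated by $\lambda_0$. It is an invariant symplectic submanifold with $T_pF=V_0$. We claim that
\begin{equation}\label{inject}
H^1(M;\IR)\rightarrow H^1(F;\IR)\quad\mbox{is injective.}
\end{equation}
If $V_1=0$, then $F=M$. Otherwise we use the following argument, which is essentially McDuff's \cite{Mc}.

Approximate $\omega$ by an invariant symplectic form with rational cohomology class, and rescale it to an integral form $\omega'$. This does not change the weights at $p$. The form $i_{\lambda_0}\omega'$ has integral periods. Let $\widehat M$ be the smallest connected covering of $M$ on which it is exact. This covering is trivial or infinite cyclic. A primitive $H$ on $\widehat M$ is a proper Morse--Bott function whose indices and coindices are all even. We choose its sign so that a lift $\widehat F$ of $F$ is a local minimum, say at level $c$.

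Since no index or coindex equals one, distinct components of $H^{-1}[t_0,t_1]$ never merge as the interval grows through regular endpoints. Since $\widehat M$ is connected, each of these sets is connected or empty. Taking nested intersections, the same holds for arbitrary endpoints. Now $\widehat F$ is open and closed in $H^{-1}[t_0,c]$ for every $t_0<c$, so it is all of this set. Thus $H$ is bounded below, the covering is trivial, and $F$ is the set where $H$ attains its minimum. The same argument applies to any local minimum, so every other critical manifold has index at least two. Therefore $M$ is obtained from $F$, up to homotopy, by attaching cells of dimension at least two. This proves (\ref{inject}).

The annihilator $\Lambda^\perp\subset\ft$ acts trivially on $T_pF$, and hence on $F$. For $\lambda\in\Lambda^\perp$ the form $i_\lambda\omega$ therefore vanishes on $F$, and (\ref{inject}) gives $\Phi(\lambda)=0$. In particular $\Phi=0$ if $\Lambda=0$. The quotient of $T$ which acts effectively on $F$ has dimension $\dim\Lambda$. If $m=\dim\Lambda+1$, then Theorem \ref{kim} shows that its action on $F$ is Hamiltonian, and (\ref{inject}) again gives $\Phi=0$.

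\subsection{Blowing up}

To show that there are no other obstructions, we need more models. Let $a=(a_1,\dots,a_n)$ be a vector of positive integers with greatest common divisor $1$. Say that a fixed point of $K$ in a model has {\em type $a$} if its weights $\mu_1,\dots,\mu_n$ generate $N^*$ and satisfy $\sum_ia_i\mu_i=0$. In that case $\IZ^n/\IZ a\rightarrow N^*$ is a surjection between free abelian groups of rank $n-1$, hence an isomorphism. So the isotropy representation identifies $K$ with
$$K_a=\{(t_1,\dots,t_n)\in U(1)^n: t_1^{a_1}\cdots t_n^{a_n}=1\}.$$
By (\ref{weights}), the fixed points of $W$ have type $(1,\dots,1)$.

Suppose that $p$ has type $a$, and let $i\neq j$. Any $n-1$ of the weights at $p$ are independent. So the weights other than $\mu_i$ and $\mu_j$ vanish on a circle in $K$ on which $\mu_i$ and $\mu_j$ do not. Let $Z$ be the component through $p$ of the fixed set of this circle. It is a $K$-invariant symplectic submanifold of real codimension four. It is compact, because $K$ acts freely on the end.

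We blow up $Z$ equivariantly. (See \cite{GS}, \cite{L}.) This does not require $K$ to be Hamiltonian. By the equivariant symplectic neighborhood theorem, rotation of the normal fibers defines a Hamiltonian circle action near $Z$ which commutes with $K$, and we cut by this action. If the cut is made close enough to $Z$, the result is again a model. The point of the exceptional divisor given by the $\mu_i$ line at $p$ is fixed. Its weights are $\mu_i$, $\mu_j-\mu_i$, and the $\mu_l$ with $l\neq i,j$. Since
$$a_i\mu_i+a_j\mu_j=(a_i+a_j)\mu_i+a_j(\mu_j-\mu_i),$$
its type is obtained from $a$ by replacing $a_i$ with $a_i+a_j$. By the Euclidean algorithm, every type is reached from $(1,\dots,1)$ by a sequence of such replacements. Hence every type occurs in some model.

Return now to $V$, and suppose that $\Lambda\neq0$ and $m\geq\dim\Lambda+2$. Let $T_0\subset U(1)^m$ be the image of $T$ under the representation $V_0$. By (\ref{positive}), $T_0\subset K_a$. Moreover
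$$\dim T_0=\dim\Lambda<m-1=\dim K_a.$$
Apply Proposition \ref{closing}, with $m$ in place of $n$, to a model with a fixed point of type $a$ and to the proper subtorus $T_0$. We obtain a closed symplectic $T_0$-manifold $M_0$ with injective flux and with $V_0$ as an isotropy representation. The diagonal action of $T$ on $M_0\times\IP(V_1\oplus\IC)$ has $V$ as an isotropy representation. It is effective because $V$ is faithful, and the kernel of its flux is $\Lambda^\perp$. Combining this with the preceding subsection, we have the following criterion.

\begin{theorem}\label{criterion}
Let $V$ be a faithful unitary representation of a torus $T$. Let $\Lambda$ be the largest linear subspace of the convex cone generated by its weights, and let $m$ be the number of weights in $\Lambda$, counted with multiplicity.
\begin{enumerate}
\item Suppose that $V$ is the isotropy representation at a fixed point of a symplectic action on a closed connected manifold. Then $\Phi$ vanishes on $\Lambda^\perp$. If $\Lambda=0$ or $m=\dim\Lambda+1$, the action is Hamiltonian.
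\item In every other case, $V$ is the isotropy representation at a fixed point of a non-Hamiltonian symplectic action on a closed connected manifold, with $\ker\Phi=\Lambda^\perp$.
\end{enumerate}
\end{theorem}

\begin{remark}
The second part prescribes the representation at one fixed point only. We do not claim that the other fixed points are isolated, even when $V$ has no zero weights.
\end{remark}

\section{Appendix: the periodic polyhedron}

The lattice $N$ is $A_{n-1}^*$, and its Voronoi cells are permutohedra. The facts that we need about this tiling are classical (see \cite{CS}), but we include the short proofs.

Let $\eps_i\in N$ be the projection of the $i$th standard basis vector. Any $n-1$ of the $\eps_i$ form a basis of $N$, and their only relation is $\sum_i\eps_i=0$. For $S\subset\{1,\dots,n\}$, write $\eps_S=\sum_{i\in S}\eps_i$. The inner product is given by
\begin{equation}\label{inner}
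\Big\langle\sum_ic_i\eps_i,\sum_id_i\eps_i\Big\rangle=\frac1n\sum_{i<j}(c_i-c_j)(d_i-d_j).
\end{equation}

Fix $x\in E$, and set $q(v)=|x-v|^2$. Suppose that $v$ and $v'$ both minimize $q$ on $N$. Write $v'-v=\sum_id_i\eps_i$, with integers $d_i$ whose minimum is $0$, and let $S=\{i:d_i\geq1\}$. Expanding the squares and using (\ref{inner}) gives
\begin{align*}
q(v+\eps_S)+q(v'-\eps_S)-q(v)-q(v')&=-2\langle\eps_S,\,v'-v-\eps_S\rangle\\
&=-\frac2n\sum_{i\in S,\ j\notin S}(d_i-1).
\end{align*}
The left side is nonnegative. Hence every $d_i$ is $0$ or $1$, and $v'=v+\eps_S$.

If $v+\eps_S$ and $v+\eps_{S'}$ both minimize $q$, then the same conclusion applies to their difference. So its coefficients cannot include both $1$ and $-1$, and one of $S$ and $S'$ contains the other. Thus the points of $N$ nearest to $x$ are contained in a set of the form
\begin{equation}\label{chain}
v_j=v+\eps_{\sigma(1)}+\cdots+\eps_{\sigma(j)},\qquad 0\leq j\leq n-1,
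\end{equation}
for some permutation $\sigma$. The vectors $\nu_j=(-v_j,1)$ form a basis of $N\oplus\IZ$, because their successive differences form a basis of $N$.

The Voronoi cells are compact, so $P$ has vertices. At a vertex at least $n$ of the $f_v$ vanish, so the nearest points form a full set (\ref{chain}). This set determines the vertex. Translations by $N$ and permutations of the coordinates preserve the tiling, and they act transitively on the sets (\ref{chain}). Hence every such set occurs. The cell of the origin therefore has $n!$ vertices, and each of them lies in $n$ cells. It follows that there are $(n-1)!$ vertices modulo $N$, and $n!$ modulo $N^*$.

Finally, the weights of $K$ at the vertex (\ref{chain}) are the restrictions to $E$ of the coordinates $\vartheta_j$ dual to the $\nu_j$. Write $(\theta,0)=\sum_j\vartheta_j\nu_j$. Then $\sum_j\vartheta_j=0$, and
$$\sum_{i=1}^n\theta_i\eps_i=\theta=-\sum_{i=1}^{n-1}\Big(\sum_{j\geq i}\vartheta_j\Big)\eps_{\sigma(i)}.$$
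Comparing differences of coefficients gives $\vartheta_j=\theta_{\sigma(j+1)}-\theta_{\sigma(j)}$ for $j\geq1$, and then $\vartheta_0=\theta_{\sigma(1)}-\theta_{\sigma(n)}$. We summarize these computations.

\begin{proposition}\label{lattice}
At each point of $P$, the vectors $\nu_v$ with $f_v=0$ form part of a basis of $N\oplus\IZ$. The polyhedron $P$ has $n!$ vertices modulo $N^*$. At each vertex the weights of $K$ are given by (\ref{weights}), for some permutation $\sigma$.
\end{proposition}

{\bf Example 1}: For $r=n-2$, an explicit choice in Theorem \ref{main} is
$$\ft=\{\theta\in E:\theta_1=0\}.$$
Indeed, the weights (\ref{weights}) correspond to the edges of a cycle of length $n$, and deleting two edges leaves two arcs. So the common kernel of $n-2$ of the weights is the line spanned by $\eps_S$, where $S$ is one of the arcs. The first coordinate of $\eps_S$ is $1-|S|/n$ or $-|S|/n$, and neither is zero. Hence this line meets $\ft$ trivially.

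{\bf Example 2}: Let $n=3$. The circle of the preceding example is generated by $(0,1,-1)$, and the weights at each fixed point are $\{1,1,-2\}$ or $\{-1,-1,2\}$. These are the weights in Tolman's example \cite{T}.

{\bf Example 3}: Let $n=4$, the first case not covered by earlier constructions. Write the points of $\ft$ as $(0,\alpha,\beta,\gamma)$, with $\alpha+\beta+\gamma=0$. We obtain an action of a two-torus on a closed symplectic eight-manifold, with $288$ fixed points and injective flux. Up to a permutation of $\alpha,\beta,\gamma$, the weights at each fixed point are
$$\alpha,\quad \beta-\alpha,\quad \gamma-\beta,\quad -\gamma.$$
By Theorem \ref{ranks}, no non-Hamiltonian symplectic GKM action exists in a smaller dimension.

\end{document}
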